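\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{disc}[thm]{Discussion}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}

\begin{document}

\title[Bott-Thom isomorphism and Hermite functions]{Bott-Thom isomorphism, Hopf bundles\\ and Hermite functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
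Let $V\to X$ be an oriented Euclidean bundle of rank $4m$. Eschenburg and Hanke showed that every vector bundle over $\Sph(\R\oplus V)$ is stably, and in a stably unique way, the sum of a bundle over $X$ and the Hopf bundle of a Clifford module bundle. We give a short proof of this theorem.

The clutching map is made linear by one explicit path of symmetric matrices, which act on Hermite functions of bounded degree. The only thing to be estimated is that these matrices are invertible. No Morse theory, Fredholm theory, K-theory or induction is needed.

Real Bott periodicity and the Thom isomorphism follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Atiyah, Bott and Shapiro \cite{ABS} discovered that Clifford multiplication, used as a clutching map, produces the generators of the real K-theory of spheres. Their proof takes Bott's periodicity theorem \cite{Bo} as given. Eschenburg and Hanke \cite{EH} reached a bundle version of this fact directly, by developing the Morse theory in Milnor's book \cite{M}.

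Let $V\to X$ be an oriented Euclidean bundle of rank divisible by four and put $\hat V=\Sph(\R\oplus V)$. The main result of \cite{EH}, Theorem 9.2 there, says that every vector bundle over $\hat V$ is stably the sum of a bundle over $X$ and the Hopf bundle of a $\Cl(V)$-module bundle, and that both summands are stably unique. This statement contains real Bott periodicity and the Thom isomorphism. We prove it here, for any compact base, as Theorem \ref{main}.

The idea is as follows. View each fibre of $\hat V$ as $V_x\cup\{\infty\}$. A vector bundle over $\hat V$ is the positive eigenbundle of a family of symmetric matrices
\[
  2R\,f(w)+(R^2-|w|^2)\,\tau,\qquad w\in V,
\]
where $f$ is a radial extension of the clutching map, $\tau$ is a grading and $R$ is a constant. Hopf bundles correspond to linear $f$. To make $f$ linear we introduce a second variable $y\in V_x$, and replace $f(w)$ by the operator
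\[
  F_t(w)=D+c(y\cos t+w\sin t)+f(w\cos t-y\sin t)
\]
on functions of $y$. Here $c$ is a Clifford multiplication and $D$ is the Euclidean Dirac operator. We also add the harmonic oscillator to $|w|^2$, and we compress everything to Hermite functions of bounded degree. For $t=0$ the resulting matrices describe the given bundle, up to a bundle over $X$. For $t=\pi/2$ the variable $w$ has moved from $f$ to $c$, and they describe a difference of Hopf bundles. They are invertible for all $t$ because of the identity behind stereographic projection,
\[
  4R^2F^2+(R^2-F^2)^2=(R^2+F^2)^2 .
\]

The ingredients have a history. The rotation of two copies of $V$ is Atiyah's trick \cite{A2}. The operator $D+c(y)$ is familiar from Kasparov \cite{Kas} and Witten \cite{Wit}, and Higson, Kasparov and Trout \cite{HKT} combine it with the rotation to prove periodicity. Replacing an index by the positive eigenspace of a truncated operator is the idea of the spectral localizer of Loring and Schulz-Baldes \cite{LS1,LS2}. The earlier proof closest in spirit is that of Willett \cite{Wil}, who derives complex periodicity from the rotation trick and almost commuting matrices. What we add is a truncation which is invertible along the entire rotation. The argument then takes place in a single bundle of finite rank, and no index has to be defined. Discussion \ref{disc} compares the approaches.

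Section \ref{recall} fixes notation. Sections \ref{clutch} and \ref{masses} describe arbitrary bundles and Hopf bundles by symmetric matrices. Section \ref{rotation} contains the path of matrices and the estimate, and Section \ref{ends} identifies the two ends of the path. The theorem is proved in Section \ref{decomp} and translated into K-theory in Section \ref{thom}. Apart from first facts on vector bundles and the Weierstrass approximation theorem, we use only the expansion of a Schwartz function in Hermite functions.

\section{Recollections on bundles and Clifford modules}\label{recall}

Throughout, $X$ is a compact Hausdorff space and $V\to X$ is an oriented Euclidean bundle of rank $n=4m>0$.\footnote{In rank $0$ the space $\hat V$ consists of two copies of $X$, and Theorem \ref{main} follows at once from the existence of complementary bundles.} All bundles are real and Euclidean. By stereographic projection we identify $\pi:\hat V\to X$ with the fibrewise one-point compactification of $V$. The north pole is $0$, the south pole is $\infty$, and the equator is the unit sphere bundle $\Sph V$.

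A \emph{module bundle} is a bundle $\Lambda\to X$ with skew-symmetric endomorphisms $\mu(v)$, linear in $v\in V$, such that $\mu(v)^2=-|v|^2$. Let $e_1,\dots,e_n$ be an oriented orthonormal frame. As $4\mid n$, the volume element $\omega=\mu(e_1)\cdots\mu(e_n)$ is a symmetric involution which anticommutes with all $\mu(v)$. Its $(\pm1)$-eigenbundles are denoted by $\Lambda^\pm$. We prefer to work with $\gamma(v)=\mu(v)\omega$, which satisfies
\begin{equation}\label{gamma}
  \gamma(v)^T=\gamma(v),\qquad \gamma(v)^2=|v|^2,\qquad \gamma(e_1)\cdots\gamma(e_n)=\omega .
\end{equation}
Conversely, a linear family $\gamma$ with the first two properties defines $\omega$ by the third, and defines a module structure by $\mu(v)=\gamma(v)\omega$. We call $\gamma$ the \emph{action}.

Two standard facts will be used constantly; see \cite[Ch.\ I]{A1} for vector bundles.
\begin{enumerate}[(i)]
\item A vector bundle or module bundle over a cylinder $Y\times[0,1]$, with $Y$ compact, has isomorphic restrictions to the two ends.\footnote{The usual proof extends the identity of a slice to an isomorphism with nearby slices. For modules, follow the extension by $\phi\mapsto2^{-n}\sum_I\mu'(e_I)\,\phi\,\mu(e_I)^{-1}$, where $e_I$ runs through the monomials in the frame. This is the orthogonal projection onto the module maps, so it does not depend on the frame.}
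\item Every vector bundle over $X$ is a summand of some $\underline\R^q$. Every module bundle is a summand of some $\Cl(V)^q$, since a surjection $\underline\R^q\to\Lambda$ induces a surjective module map $\Cl(V)^q\to\Lambda$.
\end{enumerate}
We write $\cong_s$ for isomorphism after adding the same $\underline\R^q$ to two vector bundles, or the same $\Cl(V)^q$ to two module bundles.

Given bundles $E_\pm\to X$ and a \emph{clutching map}, that is a family of isometries $\sigma(v):E_+\to E_-$ for $v\in\Sph V$, we obtain a bundle $(E_+,\sigma,E_-)$ over $\hat V$ by gluing over the two hemispheres. By (i) every bundle over $\hat V$ arises in this way.

An isomorphism $(E_+,\sigma,E_-)\cong(\tilde E_+,\tilde\sigma,\tilde E_-)$ is given by isomorphisms $\phi_\pm(v)$ over the unit disc bundle with $\tilde\sigma=\phi_-\sigma\phi_+^{-1}$ on $\Sph V$. By polar decomposition we may take them orthogonal. The path $\phi_-(sv)\sigma(v)\phi_+(sv)^{-1}$ then shows:
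\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item Isomorphic triples have homotopic clutching maps, after suitable isometric identifications $E_\pm=\tilde E_\pm$.
\end{enumerate}

\begin{defn}
The \emph{Hopf bundle} of a module bundle $\Lambda$ is
\[
  \sL(\Lambda)=(\Lambda^+,\mu,\Lambda^-)=(\Lambda^+,\gamma,\Lambda^-).
\]
The \emph{Clifford-Hopf bundle} is $\sC=\sL(\Cl(V))$, where $\Cl(V)$ acts on itself from the left.\footnote{Thus $\Cl(V)$ is split by the volume element, as in \cite[Definition 8.5]{EH}. The splitting by parity, mentioned in \cite[Example 8.6]{EH}, is a different one and would not serve. Over a point its clutching map is contracted by $a\mapsto(\cos t)\,va+(\sin t)\,ae_1e_2e_3$.}
\end{defn}

\section{Clutching maps and positive eigenspaces}\label{clutch}

For an invertible symmetric bundle endomorphism $A$, let $\Pos(A)$ be the subbundle spanned by the eigenvectors with positive eigenvalue. By (i), its isomorphism class does not change when $A$ is deformed through such endomorphisms.

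We shall consider families $A(w)$, $w\in V$, of symmetric endomorphisms of a bundle over $X$, such that $A(w)/(1+|w|^2)$ extends to an invertible endomorphism over $\hat V$. Then $\Pos(A(w))$ denotes the resulting bundle over $\hat V$. Homotopies of families are required to extend in the same way.

Call a map on $V$ or $\Sph V$ \emph{smooth} if all its derivatives along the fibres exist and are continuous on the total space. Every clutching map is homotopic to a smooth one. Indeed, approximate it by a fibrewise polynomial map, using local trivializations and a partition of unity on $X$, and take the orthogonal part. The same procedure over $X\times[0,1]$, with short segments inserted at the two ends, shows that homotopic smooth clutching maps are smoothly homotopic.

\begin{defn}
Let $\sigma$ be a smooth clutching map, and put $W=E_+\oplus E_-$ and $\tau=\id\oplus-\id$. A \emph{potential} for $\sigma$ is a smooth family $f(v)$, $v\in V$, of symmetric endomorphisms of $W$ which anticommute with $\tau$ and satisfy
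\[
  f(rv)=r\begin{pmatrix}0&\sigma(v)^T\\ \sigma(v)&0\end{pmatrix}
  \qquad\text{for } v\in\Sph V,\ r\ge1 .
\]
\end{defn}

Fix a smooth function $\chi\ge0$ which vanishes near $0$ and has $\chi(r)=r$ for $r\ge1$. Replacing the factor $r$ above by $\chi(r)$ defines a potential on all of $V$. The potentials for $\sigma$ form a convex set. Hence potentials for homotopic clutching maps can be joined by a path of potentials. For a Hopf bundle we have $\tau=\omega$, and $\gamma$ is a potential.

\begin{lem}\label{pos}
For every $R\ge1$ we have $\Pos\big(2Rf(w)+(R^2-|w|^2)\tau\big)\cong(E_+,\sigma,E_-)$.
\end{lem}

\begin{proof}
The square of this family is $4R^2f(w)^2+(R^2-|w|^2)^2$, which is positive definite, and the value at $\infty$ is $-\tau$. So we may deform $R$ to $1$.

For $|w|\le1$ the associated quadratic form is $\ge0$ on $E_+$ and $\le0$ on $E_-$. Hence the positive eigenspace meets $E_-$ trivially and the negative one meets $E_+$ trivially. Counting dimensions, the positive eigenspace projects isomorphically onto $E_+$. In the same way it projects isomorphically onto $E_-$ for $1\le|w|\le\infty$. For $|w|=1$ it is the graph of $\sigma(w)$.
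\end{proof}

\section{Masses and Hopf bundles}\label{masses}

\begin{defn}
A \emph{mass} on a module bundle $M$ is an invertible symmetric endomorphism $T$ which anticommutes with all $\gamma(v)$.
\end{defn}

A mass commutes with $\omega$, so $\omega T$ is symmetric, invertible and commutes with the action. Thus
\[
  \Lambda(T):=\Pos(\omega T)\subset M
\]
is a module bundle. By (i) its isomorphism class is unchanged when the pair $(\gamma,T)$ is deformed. Two masses $T,S$ define a bundle over $\hat V$,
\[
  \sB(T,S):=\Pos\big(T+2\gamma(w)+|w|^2S\big).
\]
In fact, the family has the values $T$ and $S$ at the poles, and elsewhere its square $(T+|w|^2S)^2+4|w|^2$ is positive definite. In particular $T$ and $S$ may be deformed independently without changing $\sB(T,S)$. We have
\begin{equation}\label{special}
  \sB(\omega,-\omega)\cong\sL(M),\qquad \sB(S,S)\cong\pi^*\Pos(S),
\end{equation}
the first by Lemma \ref{pos} and the second by shrinking the term $2\gamma(w)$ to zero.

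\begin{prop}\label{hopf}
For any masses $T,S$ on $M$ there is a bundle $E'\to X$ with
\[
  \sB(T,S)\oplus\sL(\Lambda(S))\cong\pi^*E'\oplus\sL(\Lambda(T)).
\]
\end{prop}

\begin{proof}
Deform $T$ linearly to $T|T|^{-1}$. Then $T=\omega$ on $\Lambda(T)$ and $T=-\omega$ on $\Lambda(T)^\perp$. Do the same for $S$. By \eqref{special} the left side is $\sB(T\oplus\omega,\,S\oplus-\omega)$, formed on $M\oplus\Lambda(S)$. Rotating the two copies of $\Lambda(S)$ into each other deforms the mass $S\oplus-\omega$ into $-\omega\oplus\omega$. Now $\sB(T\oplus\omega,\,-\omega\oplus\omega)$ is the sum of $\sB(\omega,-\omega)$ on $\Lambda(T)$, of $\sB(-\omega,-\omega)$ on $\Lambda(T)^\perp$, and of $\sB(\omega,\omega)$ on the added copy of $\Lambda(S)$. Apply \eqref{special} again.
\end{proof}

\section{A rotation on Hermite functions}\label{rotation}

Let $f$ be a potential on $W$. The following constructions take place in one fibre at a time, and we drop the point $x\in X$ from the notation.

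Let $\varepsilon_v$ be exterior multiplication by $v$ on $\bigwedge V$, let $\iota_v$ be its adjoint, and let $\deg$ be the degree operator. On $\bigwedge V\otimes W$ put
\[
  c(v)=(\varepsilon_v+\iota_v)\otimes\id,\qquad
  \hat c(v)=(\varepsilon_v-\iota_v)\otimes\id,\qquad
  \Gamma=(-1)^{\deg}\otimes\tau,
\]
and let $f(v)$ act as $(-1)^{\deg}\otimes f(v)$. Then $c(u)$, $\hat c(v)$, $f(w)$ and $\Gamma$ anticommute pairwise for all $u,v,w$. The map $\hat c(v)$ is skew-symmetric, the other three are symmetric, and
\begin{equation}\label{rel}
  c(v)^2=|v|^2,\qquad \hat c(v)^2=-|v|^2,\qquad \textstyle\sum_i\hat c(e_i)c(e_i)=2\deg-n .
\end{equation}

Let $\mathcal S$ be the space of Schwartz functions of $y\in V$ with values in $\bigwedge V\otimes W$, with the $L^2$ inner product. On $\mathcal S$ we have the symmetric operators
\[
  D=\textstyle\sum_i\hat c(e_i)\,\partial_i,\qquad N=D^2+|y|^2-n=-\Delta+|y|^2-n .
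\]
The Hermite functions form a complete orthogonal system of eigenfunctions of $N$, with eigenvalues $0,2,4,\dots$. Those with eigenvalue at most $2k$ span
\[
  H=\{\,p(y)\,e^{-|y|^2/2}:\ p \text{ a polynomial of degree}\le k\,\}\subset\mathcal S,
\]
see \cite[\S1.7]{F}. If $P$ is the orthogonal projection onto $H$, then Parseval's identity gives
\begin{equation}\label{tail}
  2(k+1)\,\|(1-P)u\|^2\le\langle Nu,u\rangle\qquad\text{for all }u\in\mathcal S .
\end{equation}
As $x$ varies, the spaces $H$ form a bundle of finite rank over $X$, which does not depend on $f$. It is a module bundle with action $c$, and $-\Gamma$ is a mass on it.

For $w\in V$ and $0\le t\le\pi/2$ put
\[
  F=F_t(w)=D+c(a)+f(b),\qquad a=y\cos t+w\sin t,\quad b=w\cos t-y\sin t .
\]
Since $f$ is smooth, and homogeneous outside the unit ball, $F$ maps $\mathcal S$ to itself. It is symmetric and anticommutes with $\Gamma$. The anticommutation rules and the equality $|a|^2+|b|^2=|y|^2+|w|^2$ give
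\begin{equation}\label{square}
  F^2=N+|w|^2+B,
\end{equation}
where $B$ is multiplication by the matrix function
\[
  n+(\cos t)\textstyle\sum_i\hat c(e_i)c(e_i)-(\sin t)\sum_i\hat c(e_i)(\partial_if)(b)+\big(f(b)^2-|b|^2\big).
\]
The first derivatives of $f$ are bounded, and the last term vanishes for $|b|\ge1$. Hence $\|B\|\le C$ for a constant $C$ independent of $x$, $t$ and $w$. We fix $R$ and the degree $k$ such that
\begin{equation}\label{const}
  R\ge n,\qquad R^2\ge2C,\qquad k\ge8R^2 .
\end{equation}

\begin{defn}
Let $L_t(w)$ be the symmetric endomorphism of $H$ given by
\[
  L_t(w)=P\big(2R\,F_t(w)+(R^2-|w|^2-N)\,\Gamma\big)\big|_H .
\]
\end{defn}

Its matrix entries are Gaussian integrals which depend continuously on $x$, $t$ and $w$. Since $f$ grows linearly, $L_t(w)/(1+|w|^2)$ tends uniformly to $-\Gamma$ as $|w|\to\infty$.

\begin{prop}\label{key}
All $L_t(w)$ are invertible. Hence $\Pos(L_0(w))\cong\Pos(L_{\pi/2}(w))$.
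\end{prop}

\begin{proof}
Let $u\in H$ with $L_t(w)u=0$, and put $\rho=\|(R^2+F^2)u\|$. Then
\begin{equation}\label{rho}
  \rho^2=R^4\|u\|^2+2R^2\|Fu\|^2+\|F^2u\|^2 .
\end{equation}
The symmetric operator $A=2RF+(R^2-F^2)\Gamma$ has square $(R^2+F^2)^2$, so $\|Au\|=\rho$. By \eqref{square}, $L_t(w)$ is the compression of $A+B\Gamma$. Thus $(A+B\Gamma)u$ is orthogonal to $H$. As $N$ and $\Gamma$ preserve $H$, this means
\[
  (A+B\Gamma)u=2R\,(1-P)Fu .
\]
By \eqref{const} and \eqref{rho} we have $C\|u\|\le\rho/2$, and therefore
\[
  \rho/2\le2R\,\|(1-P)Fu\| .
\]
On the other hand \eqref{tail}, \eqref{square} and \eqref{rho} give
\[
  2(k+1)\,\|(1-P)Fu\|^2\le\langle NFu,Fu\rangle\le\|F^2u\|^2+C\|Fu\|^2\le\rho^2 .
\]
Together these say $(k+1)\rho^2\le8R^2\rho^2$. Since $k\ge8R^2$, we get $\rho=0$ and so $u=0$.
\end{proof}

\section{The two ends of the rotation}\label{ends}

For $t=\pi/2$ we have $F=D+f(-y)+c(w)$, and so
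\[
  L_{\pi/2}(w)=T_f+2R\,c(w)-|w|^2\Gamma,\qquad
  T_f:=P\big(2R(D+f(-y))+(R^2-N)\Gamma\big)\big|_H .
\]
The endomorphism $T_f=L_{\pi/2}(0)$ is invertible by Proposition \ref{key} and anticommutes with all $c(v)$. Thus it is a mass on $H$, and
\begin{equation}\label{right}
  \Pos(L_{\pi/2}(w))=\sB(T_f/R,-\Gamma/R)\cong\sB(T_f,-\Gamma).
\end{equation}

For $t=0$ we split $H=H_0\oplus H'$ orthogonally, where $H_0=e^{-|y|^2/2}\,(1\otimes W)\cong W$.

\begin{lem}\label{left}
The family $L_0(w)$ preserves $H_0$ and $H'$. On $H_0$ it equals
\[
  2Rf(w)+(R^2-|w|^2)\tau .
\]
On $H'$ the endomorphism $L_0(w)-s\Gamma$ is invertible for all $s\ge0$.
\end{lem}

\begin{proof}
We have $F_0(w)=Q+f(w)$ with $Q=D+c(y)$, and $Q^2=N+2\deg$ by \eqref{rel}. The operator $Q^2$ commutes with $Q$, $P$, $N$, $\Gamma$ and $f(w)$. Hence its eigenspaces $H_j\subset H$, with eigenvalue $2j$, are preserved by $L_0(w)$. The kernel is the space $H_0$ above. There $Q=0$ and $N=0$, which gives the stated formula.

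On $H_j$ with $j\ge1$ we have $L_0(w)-s\Gamma=A_j+2\deg\cdot\,\Gamma$, where
\[
  A_j=2R\,PQ+2Rf(w)+(R^2-|w|^2-s-2j)\,\Gamma .
\]
The three summands of $A_j$ are symmetric and anticommute pairwise, so $A_j^2$ is the sum of their squares. If $j\le k$, then $H_j$ is the full $2j$-eigenspace of $Q^2$ in $\mathcal S$. In that case $PQ=Q$ on $H_j$, and $A_j^2\ge8R^2j>4n^2$. If $j>k$, then $A_j^2\ge(2j-R^2)^2>4n^2$. Since $\|2\deg\|\le2n$, the sum $A_j+2\deg\cdot\,\Gamma$ is invertible in both cases.
\end{proof}

\begin{prop}\label{linear}
There is a bundle $E''\to X$ with $(E_+,\sigma,E_-)\oplus\pi^*E''\cong\sB(T_f,-\Gamma)$.
\end{prop}

\begin{proof}
By Lemma \ref{left}, the straight line from $L_0(w)$ to $-(1+|w|^2)\Gamma$ is invertible on $H'$. Together with Lemma \ref{pos} this gives
\[
  \Pos(L_0(w))\cong(E_+,\sigma,E_-)\oplus\pi^*\Pos(-\Gamma|_{H'}).
\]
Now use Proposition \ref{key} and \eqref{right}.
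\end{proof}

For the uniqueness statement we need to know $\Lambda(T_f)$ for Hopf bundles and for bundles coming from $X$.

\begin{lem}\label{examples}
\begin{enumerate}[(a)]
\item Let $W=\Lambda$ be a module bundle, with $\tau=\omega$ and $f=\gamma$. Then $\Lambda(T_f)\cong\Lambda\oplus\Lambda(-\Gamma)$.
\item Let $E_+=E_-$ and $f(v)=\chi(|v|)J$ with $J=\left(\begin{smallmatrix}0&\id\\ \id&0\end{smallmatrix}\right)$. Then $\Lambda(T_f)\cong\Lambda(-\Gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) As $f$ is linear, $\gamma_t(v)=c(v)\sin t+f(v)\cos t$ is a path of actions on $H$, ending at $\gamma_{\pi/2}=c$. The map $\gamma_t(v)$ commutes with $P$ and $N$. It anticommutes with $\Gamma$ and with
\[
  F_t(0)=D+c(y)\cos t-f(y)\sin t .
\]
So $L_t(0)$ and $-\Gamma$ are masses for $\gamma_t$, and we may compute the two module bundles $\Lambda(L_t(0))$ and $\Lambda(-\Gamma)$ at $t=0$ instead of $t=\pi/2$. The action $\gamma_0=f$ preserves $H_0\cong\Lambda$ and $H'$. On $H'$ the two masses are homotopic by Lemma \ref{left}. On $H_0$ they are $R^2\omega$ and $-\omega$, which contribute $\Lambda$ and $0$, respectively.

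(b) Let $J$ act on $H$ as $(-1)^{\deg}\otimes J$. It is a mass, it anticommutes with $D$ and $\Gamma$, and it commutes with $P$ and $N$. Thus $T_fJ+JT_f=4R\,P\chi(|y|)\ge0$ on $H$, and
\[
  \big((1-s)T_f+sJ\big)^2\ge(1-s)^2T_f^2+s^2>0\qquad\text{for }0\le s\le1 .
\]
Hence the segment from $T_f$ to $J$ consists of masses. So does the segment from $J$ to $-\Gamma$, because these two anticommute.
\end{proof}

\section{Vector bundles over sphere bundles and Hopf bundles}\label{decomp}

We can now prove the theorem of Eschenburg and Hanke \cite[Theorem 9.2]{EH}.

\begin{thm}\label{main}
Let $V\to X$ be an oriented Euclidean bundle of rank $4m$ over a compact Hausdorff space.
\begin{enumerate}[(a)]
\item For every vector bundle $\sE\to\hat V$ there are integers $p,q\ge0$, a vector bundle $E\to X$ and a module bundle $\Lambda\to X$ such that
\[
  \sE\oplus\underline\R^p\oplus\sC^q\cong\pi^*E\oplus\sL(\Lambda).
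\]
\item If $\pi^*E\oplus\sL(\Lambda)\cong_s\pi^*\tilde E\oplus\sL(\tilde\Lambda)$, then $E\cong_s\tilde E$ and $\Lambda\cong_s\tilde\Lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Write $\sE\cong(E_+,\sigma,E_-)$ with $\sigma$ smooth, and choose a potential $f$. Propositions \ref{linear} and \ref{hopf} give
\begin{equation}\label{formula}
  \sE\oplus\pi^*E''\oplus\sL(\Lambda(-\Gamma))\cong\pi^*E'\oplus\sL(\Lambda(T_f)).
\end{equation}
Add to both sides the pull-back of a complement of $E''$ in some $\underline\R^p$, and the Hopf bundle of a complement of $\Lambda(-\Gamma)$ in some $\Cl(V)^q$.

(b) Absorbing the trivial summands into $E$ and $\tilde E$, we may assume that the two bundles are isomorphic. They have the potentials $f=\chi J\oplus\gamma$ and $\tilde f=\chi J\oplus\tilde\gamma$. By (iii) in Section \ref{recall} we may regard these as potentials on the same $(W,\tau)$, for homotopic clutching maps. Join them by a path of potentials $f_s$. By compactness one constant $C$, and hence one choice of $R$ and $k$, serves for all $s$. Then $T_{f_s}$ is a path of masses on a fixed module bundle $H$, and so $\Lambda(T_f)\cong\Lambda(T_{\tilde f})$.

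The construction of $H$, $\Gamma$ and $T_f$ is compatible with direct sums of potentials. Hence Lemma \ref{examples} turns the last isomorphism into
\[
  \Lambda\oplus\Lambda(-\Gamma)\cong\tilde\Lambda\oplus\Lambda(-\Gamma).
\]
Adding a complement of $\Lambda(-\Gamma)$ we obtain $\Lambda\cong_s\tilde\Lambda$. In particular $\Lambda^+\cong_s\tilde\Lambda^+$ as vector bundles. Restriction to the north pole gives $E\oplus\Lambda^+\cong\tilde E\oplus\tilde\Lambda^+$. Adding a complement of $\Lambda^+$ we conclude that $E\cong_s\tilde E$.
\end{proof}

\section{Thom isomorphism and periodicity}\label{thom}

Let $\K^{\Cl(V)}(X)$ be the Grothendieck group of module bundles. Let $X^V$ be the Thom space, obtained from $\hat V$ by collapsing the north pole section. This section is a retract of $\hat V$, so $\widetilde\KO(X^V)$ is the kernel of the restriction map $\KO(\hat V)\to\KO(X)$.

\begin{thm}\label{clthom}
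The homomorphism
\[
  \K^{\Cl(V)}(X)\to\widetilde\KO(X^V),\qquad[\Lambda]\mapsto[\sL(\Lambda)]-\pi^*[\Lambda^+],
\]
is bijective. If $\sE=(E_+,\sigma,E_-)$ has the potential $f$, then the inverse sends $[\sE]-\pi^*[E_+]$ to $[\Lambda(T_f)]-[\Lambda(-\Gamma)]$.
\end{thm}

\begin{proof}
By Theorem \ref{main}, the map $(\pi^*,\sL):\KO(X)\oplus\K^{\Cl(V)}(X)\to\KO(\hat V)$ is bijective. Dividing by $\pi^*\KO(X)$ gives the first claim. The second is \eqref{formula}.
\end{proof}

The bijectivity is \cite[Theorem 10.3]{EH}, a case of Karoubi's theorem \cite[Theorem IV.5.11]{Kar}. If $V$ is spin and of rank divisible by eight, then $\Cl(V)$ is the endomorphism bundle of the real spinor bundle $\Sigma$, see \cite{ABS}. Thus $E\mapsto E\otimes\Sigma$ identifies $\KO(X)$ with $\K^{\Cl(V)}(X)$, and we obtain the classical Thom isomorphism. For $V=\underline\R^8$ it is real Bott periodicity.

\begin{rem}
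The proof applies unchanged to complex or quaternionic bundles over $\hat V$, because the scalars act only on the factor $W$. It also applies when a compact Lie group acts on $V\to X$, preserving metric and orientation. Indeed, once the polynomial approximation in Section \ref{clutch} has been averaged over the group, all our matrices are equivariant. Facts (i) and (ii) remain true \cite{Se} if $\R^q$ is replaced by a representation $U$ and $\Cl(V)^q$ by $\Cl(V)\otimes U$.
\end{rem}

\begin{disc}\label{disc}
We close by comparing the argument with earlier ones.

The proof in \cite{EH} passes through chains of centrioles, Morse theory on their path spaces, index estimates for geodesics and a stable winding number. It ends with an induction over the cells of $X$. Here these steps are replaced by Proposition \ref{key} and Lemma \ref{left}, and the classification of Clifford algebras is not used for Theorem \ref{main}. The Morse theoretic method also yields a connectivity theorem for mapping spaces into $\mathrm{SO}_p$ with $p$ fixed \cite[Theorem 7.10]{EH}. We neither use nor reprove that result.

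The proofs by polynomial approximation \cite{AB,Wo,Kar} treat one variable at a time, and the proof by quasifibrations \cite{Be} treats one loop space at a time. To reach Theorem \ref{clthom} one must iterate them and then pass from trivial to general $V$. Our matrices handle all variables together and are natural in $V$, so neither step occurs. Pairs of masses as in Section \ref{masses} are essentially the pairs of gradings which Karoubi uses as cycles.

The analytic proofs \cite{A2,Kas,HKT} also handle all variables together, and Proposition \ref{key} should be seen as a finite dimensional form of their rotation argument. They need an index map for families of elliptic operators, or a Kasparov element or asymptotic morphism, together with its compatibility with products. Willett \cite{Wil} replaces the index by almost commuting matrices, in one variable and over $\mathbb C$, and uses products in the K-theory of $C^*$-algebras. In our proof the Dirac operator is still visible, but only as a symmetric operator on Schwartz functions. We need no self-adjoint extension, compact resolvent, Fredholm property or product.

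Finally, the spectral localizer \cite{LS1,LS2,Kaad} computes a given index pairing by truncating with respect to the Dirac operator. We truncate with respect to the scalar operator $N$, and we put the same $N$ into the mass term, much as Wilson \cite{Wils} adds a Laplacian to the mass of a lattice Dirac operator. This choice does two things. The truncation commutes with the Clifford actions and is independent of $t$ and $w$. And by \eqref{square} the mass differs by a bounded operator from a function of $F^2$, which is why the proof of Proposition \ref{key} is so short.
\end{disc}

\end{document}
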